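# A short proof that colored HOMFLYPT homology is a link invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Webster and Williamson that the colored HOMFLYPT homology of Mackaay, Stošić and Vaz is a link invariant whose Euler characteristic is the colored HOMFLYPT polynomial. The complex of a colored crossing is the exterior algebra of a module $S[t]/(f,g)$, with differential $\omega\mapsto\omega\wedge1$. In this form, sliding a fork through a crossing amounts to one division with remainder. No other homotopy equivalence between colored complexes has to be constructed.

## 1. Introduction

Khovanov and Rozansky [KR] categorified the HOMFLYPT polynomial. Khovanov [Kh] expressed their theory as the Hochschild homology of Rouquier's complexes [Ro], and Krasner [Kr] treated integer coefficients. Mackaay, Stošić and Vaz [MSV] proposed an extension to links colored by exterior powers, and proved its invariance for the colors 1 and 2.

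**Previous proofs.** Webster and Williamson [WW] proved invariance for all colors and identified the Euler characteristic. They used weight filtrations on equivariant $\ell$-adic perverse sheaves.

The simplest previous proof I know is the algebraic one of Cautis [C2]. It rests on:

- a categorical $\mathfrak{sl}_n$-action on singular Soergel bimodules [KL];
- the invertibility and braid relations of Rickard complexes [CR, CK];
- the fork-sliding relations of [C1];
- the evaluation of annular webs, for the Euler characteristic.

Other accounts, such as [We, HRW], also draw on categorified quantum groups or the associated foam categories. Wu [Wu] proved the $\mathfrak{sl}_N$ analogue by long computations with matrix factorizations.

**What is new.** The contribution here is the proof. Its core is the description of a crossing as an exterior algebra (Section 3) and the resulting direct proof of a fork slide (Lemma 2). I have not found either in the literature.

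We use no sheaves, categorical actions, foams or square-switch relations, and no classification or Hom formula for Soergel bimodules. We do not need the invertibility of a colored crossing, and we do not assume the uncolored theorem. Beyond basic algebra, the inputs are Markov's theorem, classical facts on symmetric polynomials, and the definition of the colored polynomial by the Ocneanu trace. The proof works over any field and over $\mathbb Z$. It also covers the higher pages of the Hochschild spectral sequence considered in [WW].

**Borrowed ideas.** Reduction to the color 1 by cabling is the strategy of [MSV, WW, Wu]. Cancellation of quantum integers is used in [Wu, C2]. Lemma 1 for a single polynomial is due to Laksov and Thorup [LT]. Fork sliding and cabling are known as statements [Wu, C1, WW]. The uncolored facts in Lemmas 4 and 5 go back to [Ro, KR, Kh]. All of these are proved below.

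## 2. Definitions and statement

Let $k$ be a field or $\mathbb Z$; in [MSV], $k=\mathbb C$. Let $R=R_N=k[x_1,\dots,x_N]$ with $\deg x_j=1$. The symbol $q$ raises degrees by one, so it is the $q^2$ of [MSV].

For a composition $\mathbf a=(a_1,\dots,a_m)$ of $N$, let $R^{\mathbf a}$ be the invariants of the Young subgroup $\mathfrak S_{\mathbf a}$. We use these classical facts:

- $R^{\mathbf a}$ is a polynomial ring. Over it, $R$ is free of graded rank $[\mathbf a]!=\prod[a_j]!$, where $[n]=1+q+\dots+q^{n-1}$.
- $R^{m,n}$ is free over $R^{(m+n)}$, and its dual is isomorphic to $q^{-mn}R^{m,n}$ as an $R^{m,n}$-module.

We write $XY$ for the tensor product of bimodules over the middle ring, $\boxtimes$ for the tensor product over $k$, and $\mathbf 1_n$ for the identity bimodule $R^{(n)}$. Complexes are bounded, and $\simeq$ means homotopy equivalence. A contractible subcomplex or quotient complex that splits off termwise can be discarded without changing the homotopy type.

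**Crossings.** For $0\le i\le\min(a,b)$, consider the $(R^{a,b},R^{b,a})$-bimodule
$$M_i=R^{i,a-i,b}\otimes_{R^{i,a+b-i}}R^{i,b-i,a}.$$
It is finitely generated and free on each side. The complexes of [MSV] for a crossing of colors $a,b$ are as follows.

- $C^-_{a,b}$ has $q^{\binom i2-ab}M_i$ in cohomological degree $i$.
- $C^+_{a,b}$ has $q^{\binom{i+1}2}M_i$ in cohomological degree $-i$.

Their differentials are nonzero degree-preserving bimodule maps. Over $\mathbb C$ this determines the complexes up to isomorphism, which is also how [WW] identify them. The appendix gives a direct proof of this uniqueness. Section 3 gives explicit models, which serve as the definition for general $k$.

Reversing the order of the variables in $C^\pm_{b,a}$ gives a mirror version $\widetilde C^\pm_{a,b}$. Conventions differ as to which version is used, so we allow either one at each crossing.

For a colored braid word $\beta$ with end colors $\mathbf a$ and $\mathbf b$, let $C(\beta)$ be the tensor product of its crossings, with $\mathbf 1_n$ on the uninvolved strands. It is a complex of $(R^{\mathbf a},R^{\mathbf b})$-bimodules. When all colors are 1 we write $F$ instead of $C$, and put $F_j^\pm=F(\sigma_j^{\pm1})$.

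The *cable* $\beta^{\rm cab}$ replaces each strand of color $n$ by $n$ parallel strands of color 1. As a word it is defined up to commuting distant generators, which does not change $F(\beta^{\rm cab})$.

**Homology.** Let $L_{\mathbf a}$ be the Koszul resolution of the bimodule $R^{\mathbf a}$. For a complex $X$ of $R^{\mathbf a}$-bimodules, form the bicomplex
$$K(X)=X\otimes_{R^{\mathbf a}\otimes R^{\mathbf a}}L_{\mathbf a}.$$
Let $E_r(X)$ be its spectral sequence in which $E_1$ is termwise Hochschild homology. Thus $E_2(X)=H(HH_*(X))$. Each page is triply graded. Let $\alpha$ and $\tau$ raise the Hochschild and cohomological degrees.

If $\beta$ has colors $\mathbf a$ at both ends, put
$$\mathcal H_r(\beta)=(\alpha\tau)^{(\operatorname{wr}\beta-N)/2}\,E_r(C(\beta)).$$
Here a crossing of sign $\pm$ contributes $\pm n$ to $\operatorname{wr}\beta$ if both strands have color $n$, and contributes $0$ if their colors differ. Colored HOMFLYPT homology is $\mathcal H_2$.

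**The polynomial.** Let $H_N$ be the braid group algebra over $\mathbb Q(q)$ modulo $(\sigma_j-1)(\sigma_j+q)=0$. The Ocneanu trace [J] is the unique family of traces on the $H_N$ with
$$\operatorname{tr}_0(1)=1,\qquad \operatorname{tr}_{N+1}(h)=\frac{1+\alpha q}{1-q}\operatorname{tr}_N(h),\qquad \operatorname{tr}_{N+1}(h\sigma_N)=\operatorname{tr}_N(h)\qquad(h\in H_N).$$
Let $\pi_{\mathbf a}$ be the nonzero idempotent in the parabolic subalgebra of $\mathfrak S_{\mathbf a}$ such that $\sigma_j\pi_{\mathbf a}=\pi_{\mathbf a}$ for each of its generators. In terms of the usual generators $-q^{-1/2}\sigma_j$, it is the product of the antisymmetrizers. The colored HOMFLYPT polynomial is given by cabling and projection [AM, LZ]. In the normalization of [MSV] it is
$$\mathcal P(\hat\beta)=(-\alpha)^{(\operatorname{wr}\beta-N)/2}\operatorname{tr}_N(\pi_{\mathbf a}\,\beta^{\rm cab}).$$

**Theorem.** *For all colors and every $r\ge2$, the triply graded module $\mathcal H_r(\beta)$ depends, up to isomorphism, only on the colored oriented link $\hat\beta$. The Poincaré series of $\mathcal H_2(\beta)$ at $\tau=-1$ is $\mathcal P(\hat\beta)$.*

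## 3. A crossing is an exterior algebra

Let $S$ be a commutative ring and let $f,g\in S[t]$. We define two objects, both compatible with base change in $S$.

- $\Lambda(S;f,g)$ is the exterior algebra of the $S$-module $S[t]/(f,g)$, with differential $\omega\mapsto\omega\wedge1$. Here $1$ is the constant polynomial, an element of $\Lambda^1$.
- $D_i(S;f,g)$ is the $S$-algebra generated by the coefficients of a monic polynomial $W$ of degree $i$, subject to the vanishing of the remainders of $f$ and $g$ modulo $W$. It classifies the monic common divisors of degree $i$.

Write formally $W=\prod_l(t-w_l)$, and for polynomials $p_1,\dots,p_i$ put
$$[p_1,\dots,p_i]_W=\frac{\det(p_j(w_l))}{\prod_{j<l}(w_j-w_l)}.$$
Equivalently, this is the determinant of the remainders of the $p_j$ modulo $W$, in the basis $t^{i-1},\dots,1$.

**Lemma 1.** *The map $p_1\wedge\dots\wedge p_i\mapsto[p_1,\dots,p_i]_W$ is an isomorphism of $S$-modules $\Lambda^i(S;f,g)\to D_i(S;f,g)$.*

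*Proof.* The case $i=0$ is trivial. If $f=g=0$, then $D_i$ is the ring of symmetric polynomials in the $w_l$, and the basis of wedges of monomials maps to the basis of Schur polynomials.

In general, let $J$ be the span in that ring of the $[p_1,\dots,p_i]_W$ with $p_1\in(f,g)$. We must show that $J$ is the ideal defining $D_i$. It is an ideal, because for a symmetric polynomial $\sum_m c_mw^m$ we have
$$\Big(\sum_m c_mw^m\Big)\det(p_j(w_l))=\sum_m c_m\det\big(w_l^{m_j}p_j(w_l)\big).$$
It vanishes in $D_i$, where $W$ divides $p_1$. Finally, it contains each coefficient of the remainders of $f$ and $g$: take $p_1=f$ or $g$, and let $p_2,\dots,p_i$ be all but one of $t^{i-1},\dots,1$. ∎

For a monic $W\in T[t]$ of degree $i+1$, let $\rho:T[y]/(W(y))\to T$ take the coefficient of $y^i$ in the basis $1,\dots,y^i$. Lagrange interpolation gives $\rho(p)=\sum_l p(w_l)/\prod_{m\ne l}(w_l-w_m)$. Expanding a determinant along its first row therefore gives the universal identity
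$$\rho\big(p_0(y)\,[p_1,\dots,p_i]_{W/(t-y)}\big)=[p_0,p_1,\dots,p_i]_W.\tag{1}$$

Now view $R^{a,b}$ as the polynomial ring on the coefficients of monic polynomials $f,g$ of degrees $a,b$. View $R^{b,a}$ in the same way, with monic polynomials $\bar g,\bar f$ of degrees $b,a$. Then
$$M_0=k[f,g,\bar g,\bar f]/(fg=\bar g\bar f).$$
Writing $f=Wf_1$ and $\bar g=Wg_1$, and cancelling the monic factor $W$, we find
$$D_i(M_0;f,\bar g)=k[W,f_1,g,g_1,\bar f]/(f_1g=g_1\bar f)=M_i.$$
With $\deg t=1$, Lemma 1 gives $\Lambda^i(M_0;f,\bar g)=q^{\binom i2}M_i$. The differential sends $t^i\wedge\dots\wedge t$ to $1\in M_{i+1}$, so it is nonzero for $i<\min(a,b)$. Hence
$$C^-_{a,b}=q^{-ab}\Lambda(M_0;f,\bar g),\qquad \widetilde C^-_{a,b}=q^{-ab}\Lambda(M_0;g,\bar f).\tag{2}$$

Suppose $a=1$, so that $f=t-y$ and $\bar f=t-x$. Reducing $fg=\bar g\bar f$ modulo $(t-x)(t-y)$ gives $(t-y)g(x)=(t-x)\bar g(y)$. Thus $g(x)=\bar g(y)$, and
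$$C^-_{1,b}=q^{-b}\big[M_0\to M_0/(\bar g(y))\big]=\widetilde C^-_{1,b}.\tag{3}$$

**Positive crossings.** For an $(R^{\mathbf a},R^{\mathbf b})$-bimodule $X$ that is finitely generated and free on the right, put $X^\vee=\operatorname{Hom}_{R^{\mathbf b}}(X,R^{\mathbf b})$. The rings are commutative, so this is again an $(R^{\mathbf a},R^{\mathbf b})$-bimodule. Duality commutes with restriction on the left and with extension of scalars on the right. Also $X^\vee Y^\vee\cong(XY)^\vee$, by $\varphi\otimes\psi\mapsto\big(m\otimes n\mapsto\psi(\varphi(m)n)\big)$.

The tower $R^{b,a}\subset R^{i,b-i,a}\subset M_i$ gives
$$M_i^\vee\cong q^{-i(b-i)-(a-i)b}M_i=q^{i^2-ab}M_i.$$
So the dual of $q^{\binom i2-ab}M_i$ is $q^{\binom{i+1}2}M_i$. Therefore $C^+_{a,b}=(C^-_{a,b})^\vee$, and likewise for the mirror version.

## 4. The fork slide and cabling

**Lemma 2.** *For $a\ge2$, as complexes of $(R^{a,b},R^{b,1,a-1})$-bimodules,*
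$$(\mathbf 1_1\boxtimes C^-_{a-1,b})\,(C^-_{1,b}\boxtimes\mathbf 1_{a-1})\;\simeq\;C^-_{a,b}\otimes_{R^{b,a}}R^{b,1,a-1}.$$

*Proof.* We drop the overall shift $q^{-ab}$ from both sides. Let $S=M_0\otimes_{R^{b,a}}R^{b,1,a-1}$. Over $S$ we have a factorization $\bar f=(t-x)\bar f_1$. With $G=(t-x)\bar g$, the defining relation of $S$ reads $fg=G\bar f_1$. Put
$$U=\Lambda(S;f,G),\qquad V=\Lambda(S;f,\bar g).$$
The right side of the lemma is $V$, and there is a natural surjection $U\to V$. All maps below are $S$-linear, hence bimodule maps.

*Step 1: $U$ is contractible.* In $S((t^{-1}))$ we have $\bar f_1/f=g/G=t^{-1}+\cdots$. Let $\lambda(p)$ be the coefficient of $t^{-1}$ in $pg/G$. Then $\lambda$ kills the ideal $(f,G)$, and $\lambda(1)=1$. So contraction with $\lambda$ from the right is a null-homotopy of $U$. Since $U^0=V^0$, it follows that
$$V\simeq\operatorname{Cone}(U\to V)\simeq\operatorname{Cone}(U^{\ge1}\to V^{\ge1}).\tag{4}$$

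*Step 2: the left side.* Label the strands before, between and after the two crossings by
$$(t-y,\ f_1,\ g),\qquad(t-y,\ g_1,\ \bar f_1),\qquad(\bar g,\ t-x,\ \bar f_1).$$
The ring $R^{a,b}$ acts through $f=(t-y)f_1$ and $g$. The crossings impose $f_1g=g_1\bar f_1$ and $(t-y)g_1=G$. So the tensor product of their terms in cohomological degree zero is $S'=S[y]/(f(y),G(y))$. By (2) and (3), the left side is the total complex of
$$P\to Q,\qquad\text{where } P=\Lambda(S';f_1,g_1),\quad Q=P/\bar g(y)P.$$
Here $P^i$ lies in degree $i$ and $Q^i$ in degree $i+1$.

Fix $i\ge 0$, and let $T=D_{i+1}(S;f,G)=U^{i+1}$. Choosing a common root $y$ of $f,G$ and a common divisor $W_1$ of $f_1,g_1$ is the same as choosing a common divisor $W=(t-y)W_1$ of $f,G$ and a root $y$ of $W$. So Lemma 1 gives
$$P^i=T[y]/(W(y)).$$
By (1), the map $\rho:P^i\to U^{i+1}$ satisfies
$$\rho\big(p_0(y)\,p_1\wedge\dots\wedge p_i\big)=p_0\wedge p_1\wedge\dots\wedge p_i\qquad(p_j\in S[t]).$$
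Such elements span $P^i$. Hence $\rho$ preserves the $q$-grading and commutes with $-\wedge1$. In particular, $Z=\ker\rho$ is a subcomplex of $P$.

*Step 3: division with remainder.* In $T[t]$, write $W=(t-x)h+W(x)$, with $h$ monic of degree $i$. Let $g_0$ be the remainder of $\bar g$ modulo $W$, and let $c$ be its coefficient of $t^i$. Since $W$ divides $G=(t-x)\bar g$, it divides $(t-x)g_0$. By degrees, $(t-x)g_0=cW$. Dividing by $t-x$ gives
$$g_0=ch.$$
Thus $W$ divides $\bar g$ exactly when $c=0$, which means that $T/(c)=D_{i+1}(S;f,\bar g)=V^{i+1}$.

In $P^i$ we have $y\,\bar g(y)=x\,\bar g(y)$, so $\bar g(y)P^i=T\bar g(y)=Tc\,h(y)$. Since $\rho(h(y))=1$, we obtain
$$P^i=Z^i\oplus T\,h(y),\qquad Q^i=Z^i\oplus\big(T/(c)\big)\,h(y).$$
So the total complex of $Z\xrightarrow{\rm id}Z$ is a contractible, termwise split subcomplex of the left side. The quotient is $\operatorname{Cone}(U^{\ge1}\to V^{\ge1})$, and (4) finishes the proof. ∎

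**Proposition 3.** *For every colored braid word $\beta$ with end colors $\mathbf a,\mathbf b$,*
$$C(\beta)\otimes_{R^{\mathbf b}}R\simeq F(\beta^{\rm cab})$$
*as complexes of $(R^{\mathbf a},R)$-bimodules.*

*Proof.* The assertion is preserved by adding identity strands. It is also preserved by composition, since
$$C(\beta)C(\gamma)\otimes R\simeq C(\beta)\otimes_{R^{\mathbf b}}F(\gamma^{\rm cab})=\big(C(\beta)\otimes_{R^{\mathbf b}}R\big)F(\gamma^{\rm cab})\simeq F(\beta^{\rm cab})F(\gamma^{\rm cab}).$$
So it suffices to treat one crossing.

The assertion is trivial for $C^-_{1,1}$. By Lemma 2, it holds for $C^-_{a,b}$ if it holds for $C^-_{a-1,b}$ and $C^-_{1,b}$. Hence it holds for every $C^-_{b,1}$. Reversing the variables gives it for $\widetilde C^-_{1,b}$, which is $C^-_{1,b}$ by (3). Induction on $a$ now gives it for every $C^-_{a,b}$, and reversal gives it for every $\widetilde C^-_{a,b}$. Applying $\vee$ gives the positive crossings. ∎

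Put $B_{\mathbf a}=R\otimes_{R^{\mathbf a}}R$. Extending scalars on the left in Proposition 3 gives an equivalence of complexes of $R$-bimodules
$$B_{\mathbf a}F(\beta^{\rm cab})\simeq R\otimes_{R^{\mathbf a}}C(\beta)\otimes_{R^{\mathbf b}}R.\tag{5}$$

## 5. The color 1

Let $s=s_j$ exchange $x_j$ and $x_{j+1}$. Let $B_j=R\otimes_{R^s}R$, and let $R_s$ be $R$ with its right action twisted by $s$. Denote the right action by primes, and in $B_j$ put
$$u=x_j'-x_j=x_{j+1}-x'_{j+1},\qquad v=x_j'-x_{j+1}.$$
Then $B_j=R[u]/(uv)$, with $B_j/(u)=R$ and $B_j/(v)=R_s$. There are exact sequences
$$0\to qR_s\xrightarrow{u}B_j\xrightarrow{\mu}R\to0,\qquad 0\to qR\xrightarrow{v}B_j\to R_s\to0.\tag{6}$$
With $B_j$ in cohomological degree zero,
$$F_j^-=q^{-1}[B_j\xrightarrow{\mu}R],\qquad F_j^+=[qR\xrightarrow{v}B_j].$$
Indeed, $\mu^\vee$ lands in the annihilator $vB_j$ of $u$ and is split injective as a map of right modules. So it is multiplication by $v$, up to a unit.

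**Lemma 4.**

- (a) *If $s_j\in\mathfrak S_{\mathbf a}$, then $B_{\mathbf a}F_j^\pm\simeq B_{\mathbf a}$.*
- (b) *$F_j^-F_j^+\simeq R\simeq F_j^+F_j^-$.*
- (c) *$B_{\mathbf a}F(\beta^{\rm cab})\simeq F(\beta^{\rm cab})B_{\mathbf b}$ for every $\beta$ with end colors $\mathbf a,\mathbf b$.*
- (d) *Up to homotopy equivalence, $F(\gamma)$ depends only on the braid $\gamma$.*

*Proof.* (a) Restrict either action to $R^s$. The terms of (6) then become one-sided $R$-modules, with $R_s\cong R$ free, so both sequences split. Hence $F_j^\pm\simeq R$ as complexes of $(R^s,R)$-bimodules. Now apply $R\otimes_{R^{\mathbf a}}-$.

(b) The complex $F_j^-F_j^+$ has three terms. Its first differential has the component $R\otimes_{R^s}v$, and its second has the component $\mu\otimes_{R^s}R$. By the splittings in (a), the first differential is split injective and the second is split surjective. So the complex is homotopy equivalent to its cohomology. By (6) and one-sided freeness, this cohomology is $R_sR_s=R$. The other order is symmetric.

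(c) It suffices to treat one crossing, and by (b) we may assume it is negative. Exchanging the left and right actions reverses tensor products and, by (2), turns $C^-_{b,a}$ into $C^-_{a,b}$. So (5) for the reversed crossing shows that $F(\beta^{\rm cab})B_{\mathbf b}$ is also equivalent to the right side of (5).

(d) Only the three-strand relation remains. The complex $Y=F^-_{j+1}F^-_j$ comes from the cable of a crossing of colors $2,1$, so $B_jY\simeq YB_{j+1}$ by (c).

The degree-preserving bimodule maps $B_j\to R$ form the free $k$-module $k\mu$, and $Y$ is invertible by (b). So the homotopy classes of maps $B_jY\to Y$ form a free $k$-module generated by $\mu Y$. Likewise, those of maps $YB_{j+1}\to Y$ are generated by $Y\mu$. The equivalence $B_jY\simeq YB_{j+1}$ therefore matches these two maps up to a unit. Taking cones gives $F_j^-Y\simeq YF^-_{j+1}$, which is the braid relation. ∎

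Fix $r\ge2$ and write $E=E_r$. A map of bicomplexes that is an isomorphism on $E_2$ is an isomorphism on $E$. In particular, $E$ is homotopy invariant.

**Lemma 5.** *Let $X,Y$ be complexes of bimodules that are free on each side.*

- (a) *$E(XY)\cong E(YX)$ whenever both products are defined.*
- (b) *If $X$ consists of $R_N$-bimodules and $X'=X\boxtimes\mathbf 1_1$, then*
$$E(X'F_N^+)\cong E(X),\qquad E(X'F_N^-)\cong\alpha\tau\,E(X).$$

*Proof.* (a) Let $X$ consist of $(R^{\mathbf a},R^{\mathbf b})$-bimodules. Form the cyclic tensor product of $X,L_{\mathbf b},Y,L_{\mathbf a}$. The augmentations of the two resolutions map it to $K(XY)$ and to $K(YX)$. By freeness, both maps are isomorphisms on $E_1$.

(b) Write $R=R_N$. Since $x_{N+1}-x'_{N+1}=u$, we have
$$K(X'F_N^\pm)=K\big(X\otimes_R[qF_N^\pm\xrightarrow{u}F_N^\pm]\big),$$
where the arrow $u$ belongs to the Koszul direction. This depends on $F_N^\pm$ only as a complex of $R[u]$-modules, where $x_N'=x_N+u$. As such modules,
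$$B_N=R[u,v]/(uv)=R[u]\oplus vR[v],\qquad R_{N+1}=R[v]=R\oplus vR[v].$$
Cancelling $vR[v]$ gives $F_N^+\simeq R[u]$ and $F_N^-\simeq q^{-1}\big[R[u]\to R\big]$.

The map $\epsilon:\big[qR[u]\xrightarrow{u}R[u]\big]\to R$ is a quasi-isomorphism. So it induces an isomorphism on $E_1$ after applying $K(X\otimes_R-)$. This proves the positive case.

In the negative case we must apply $K(X\otimes_R-)$ to the following square, whose vertical direction is the Koszul direction:
$$\begin{array}{ccc}R[u]&\longrightarrow&R\\ {\scriptstyle u}\downarrow&&\downarrow{\scriptstyle 0}\\ q^{-1}R[u]&\longrightarrow&q^{-1}R.\end{array}$$
The upper right corner is a sub-bicomplex and contributes $\alpha\tau K(X)$. It splits off for the Koszul differential, so we get a short exact sequence of $E_1$ complexes. The quotient is a shifted cone of $\epsilon$, so its $E_2$ page vanishes. Hence the inclusion of the corner is an isomorphism on $E_2$. ∎

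## 6. Invariance

Let $\beta$ have colors $\mathbf a$ at both ends. As an $R^{\mathbf a}$-bimodule, $R\cong[\mathbf a]!\,R^{\mathbf a}$. So (5) and Lemma 5(a) give
$$[\mathbf a]!\;E(C(\beta))\cong E\big(B_{\mathbf a}F(\beta^{\rm cab})\big).\tag{7}$$

A factor $[\mathbf a]!$ can be cancelled from both sides of an isomorphism between such triply graded modules. Indeed, $[\mathbf a]!$ has constant term 1, the $q$-degrees are bounded below, and each graded piece is a finitely generated $k$-module. Such modules cancel in direct sums, so we can induct on the $q$-degree.

By Markov's theorem, with colors carried along the moves, we must check the braid relations, conjugation and stabilization. Invariance under the braid relations follows from (7) and Lemma 4(d). Invariance under conjugation is Lemma 5(a). Neither move changes $\operatorname{wr}\beta-N$.

For stabilization, let $n=a_m$, and let $\beta'=\beta\sigma_m^{\pm1}$ have colors $(\mathbf a,n)$. Put $\kappa=1$ for the sign $+$, and $\kappa=\alpha\tau$ for the sign $-$. Passing from $\beta$ to $\beta'$ multiplies the normalizing shift by $\kappa^{-n}$. So we must show
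$$E(C(\beta'))\cong\kappa^nE(C(\beta)).\tag{8}$$

We suppress identity strands added on the right. Let $X=B_{\mathbf a}F(\beta^{\rm cab})$. For $0\le l\le n$, let $\gamma_l$ be the braid on $N+l$ strands in which the ribbon of strands $N-n+1,\dots,N$ crosses the last $l$ strands, with the given sign. Thus $\gamma_0=1$, and $\gamma_n$ is the cable of the new crossing.

Let $B'=B_{(1^N,n)}$ and $B''=B_{(1^{N-n},n,1^n)}$. Lemma 4(c) gives
$$B_{(\mathbf a,n)}F(\beta'^{\,\rm cab})\cong XB'F(\gamma_n)\simeq XF(\gamma_n)B''.$$
Also $B''B_{\mathbf a}\cong[n]!\,B_{\mathbf a}$, so $B''X\cong[n]!\,X$. Apply (7) and Lemma 5(a), and cancel $[n]!$. We obtain
$$[\mathbf a]!\;E(C(\beta'))\cong E(XF(\gamma_n)).\tag{9}$$

We now remove the added strands one at a time. Put
$$\delta_l=\sigma^{\pm1}_{N+l-2}\cdots\sigma^{\pm1}_{N+l-n},$$
an empty product if $n=1$. Then
$$\gamma_l=\gamma_{l-1}\,\sigma^{\pm1}_{N+l-1}\,\delta_l,\qquad \gamma_{l-1}\delta_l=\delta_1\gamma_{l-1}.$$
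The second identity slides $\delta_l$ back along the ribbon. In the first, the last generator $\sigma_{N+l-1}$ occurs only once, so Lemma 5 gives
$$E(XF(\gamma_l))\cong\kappa\,E\big(XF(\gamma_{l-1}\delta_l)\big)\cong\kappa\,E\big(XF(\delta_1)F(\gamma_{l-1})\big).$$
The braid $\delta_1$ lies within the last block of $\mathbf a$, and $X\simeq F(\beta^{\rm cab})B_{\mathbf a}$ by Lemma 4(c). So $XF(\delta_1)\simeq X$ by Lemma 4(a). After $n$ steps we have $E(XF(\gamma_n))\cong\kappa^nE(X)$. With (7) and (9), this gives (8) and proves invariance.

## 7. The Euler characteristic

Let $\mathcal G_N$ be the split Grothendieck ring of graded $R$-bimodules that are finitely generated and free on each side, with scalars extended to $\mathbb Q(q)$. A complex $X$ has a homotopy invariant class $\langle X\rangle$, the alternating sum of its terms. The Poincaré series of Hochschild homology defines a linear map $\chi:\mathcal G_N\to\mathbb Q((q))[\alpha]$. The Poincaré series of $E_2(X)$ at $\tau=-1$ is $\chi\langle X\rangle$.

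We have $\langle F_j^+\rangle=\langle B_j\rangle-q$ and $q\langle F_j^-\rangle=\langle B_j\rangle-1$. Eliminating $\langle B_j\rangle$ gives the quadratic relation of $H_N$. So, by Lemma 4, $\sigma_j\mapsto\langle F_j^+\rangle$ defines a homomorphism $\theta:H_N\to\mathcal G_N$.

Adding an identity strand multiplies $\chi$ by $(1+\alpha q)/(1-q)$, the Poincaré series of $HH_*(k[x])$. Together with Lemma 5, this shows that $\chi\theta$ has the defining properties of the Ocneanu trace. Hence $\chi\theta=\operatorname{tr}$.

**Lemma 6.** *$\langle B_{\mathbf a}\rangle=[\mathbf a]!\;\theta(\pi_{\mathbf a})$.*

*Proof.* Both sides are products over the blocks, so let $\mathbf a=(n)$. The case $n=1$ is trivial.

For $n\ge2$, apply (5) to the negative crossing $\beta$ of colors $n-1,1$. Here $R\otimes M_0\otimes R=B_{(n)}$. Also $M_1=R^{1,n-2,1}$, so $[n-2]!\,(R\otimes M_1\otimes R)\cong B_{(n-1,1)}B_{(1,n-1)}$. Therefore
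$$\langle B_{(n)}\rangle=q^{n-1}\langle B_{(n-1,1)}\rangle\,\theta(\beta^{\rm cab})+\frac{\langle B_{(n-1,1)}\rangle\langle B_{(1,n-1)}\rangle}{[n-2]!}.$$
By induction, $\langle B_{(n)}\rangle=\theta(h)$ for some $h\in H_n$.

Let $\varepsilon$ be the character $\sigma_j\mapsto1$ of $H_n$. Then $\varepsilon(\pi_{(n)})=1$, and Lemma 4(a) gives
$$\langle B_{(n)}\rangle=\langle B_{(n)}\rangle\,\theta(\pi_{(n)})=\theta(h\pi_{(n)})=\varepsilon(h)\,\theta(\pi_{(n)}).$$
Since $\langle F_j^+\rangle$ has graded rank 1, the character $\varepsilon$ is $\theta$ followed by the graded rank over $R$. Thus $\varepsilon(h)=[n]!$. ∎

By (7) and Lemma 6, the Poincaré series of $E_2(C(\beta))$ at $\tau=-1$ is
$$\frac{\chi\big(\langle B_{\mathbf a}\rangle\,\theta(\beta^{\rm cab})\big)}{[\mathbf a]!}=\operatorname{tr}_N(\pi_{\mathbf a}\beta^{\rm cab}).$$
Multiplying by the normalizing factor gives $\mathcal P(\hat\beta)$. This completes the proof of the Theorem. ∎

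## Appendix: the differentials are unique

This known fact is used only to match our models with other descriptions of the crossing complexes.

**Lemma 7.** *Let $k$ be a field of characteristic zero, $\Lambda=\Lambda(M_0;f,\bar g)$, and $0\le i<\min(a,b)$. The degree-preserving bimodule maps $\varphi:\Lambda^i\to\Lambda^{i+1}$ form a one-dimensional space.*

By duality, the same holds for consecutive terms of $C^+_{a,b}$. So all choices of nonzero differentials give isomorphic complexes.

*Proof.* The space contains $-\wedge1$, so we only need an upper bound. Any such $\varphi$ is $M_0$-linear and is determined by the series
$$\Phi=\sum_{m_1,\dots,m_i\ge0}\varphi(t^{m_1}\wedge\dots\wedge t^{m_i})\,t_1^{-m_1-1}\cdots t_i^{-m_i-1},$$
with coefficients in $M_{i+1}$. This series is antisymmetric and homogeneous of degree $-i-\binom{i+1}2$. Neither $f(t_j)\Phi$ nor $\bar g(t_j)\Phi$ contains negative powers of $t_j$.

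Let $n=a+b-i-1$. For subsets $I,J\subset\{1,\dots,n\}$ of sizes $a-i-1$ and $b-i-1$, define a ring map $M_{i+1}\to k[W,z_1,\dots,z_n]$ by
$$f=W\prod_{l\in I}(t-z_l),\qquad\bar g=W\prod_{l\in J}(t-z_l),\qquad fg=W\prod_{l=1}^n(t-z_l).$$
These maps are jointly injective. Indeed, $M_{i+1}$ is free over $R^{i+1,n}$, and over the field $k(W,z)$ it splits into factors indexed by the pairs $(I,J)$.

Let $\Phi_{IJ}$ be the image of $\Phi$, and let $d=|I\cap J|$. Over $k(W,z)$, the greatest common divisor of $f$ and $\bar g$ is $\Gamma=W\prod_{l\in I\cap J}(t-z_l)$. By Bézout's identity, $\Phi_{IJ}\prod_j\Gamma(t_j)$ is a polynomial. It is antisymmetric, so
$$\Phi_{IJ}\prod_j\Gamma(t_j)=p_{IJ}\prod_{j<l}(t_j-t_l)$$
for a homogeneous polynomial $p_{IJ}$ of degree $i\cdot d$. For $d=0$ this is a constant, which by symmetry in the $z_l$ is the same for all disjoint pairs.

Suppose this constant is zero. We show by induction on $d$ that every $\Phi_{IJ}$ vanishes. For $l\in I\cap J$ and $m\notin I\cup J$, we have
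$$\Phi_{IJ}\equiv\Phi_{I,\,(J\setminus\{l\})\cup\{m\}}=0\pmod{z_l-z_m}.$$
So $p_{IJ}$ is divisible by $d(i+1+d)$ pairwise non-proportional linear forms. For $d>0$ this exceeds its degree, so $p_{IJ}=0$. Hence $\varphi=0$, and $\varphi$ is determined by a single constant. ∎

## References

- [AM] A. K. Aiston, H. R. Morton, *Idempotents of Hecke algebras of type A*, J. Knot Theory Ramifications 7 (1998).
- [C1] S. Cautis, *Clasp technology to knot homology via the affine Grassmannian*, Math. Ann. 363 (2015).
- [C2] S. Cautis, *Remarks on coloured triply graded link invariants*, Algebr. Geom. Topol. 17 (2017), 3811–3836.
- [CK] S. Cautis, J. Kamnitzer, *Braiding via geometric Lie algebra actions*, Compos. Math. 148 (2012).
- [CR] J. Chuang, R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. 167 (2008).
- [HRW] M. Hogancamp, D. E. V. Rose, P. Wedrich, *A skein relation for singular Soergel bimodules*, arXiv:2107.08117.
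- [J] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).
- [Kh] M. Khovanov, *Triply-graded link homology and Hochschild homology of Soergel bimodules*, Internat. J. Math. 18 (2007).
- [KL] M. Khovanov, A. Lauda, *A categorification of quantum $\mathfrak{sl}(n)$*, Quantum Topol. 1 (2010).
- [KR] M. Khovanov, L. Rozansky, *Matrix factorizations and link homology II*, Geom. Topol. 12 (2008).
- [Kr] D. Krasner, *Integral HOMFLY-PT and sl(n)-link homology*, arXiv:0910.1790.
- [LT] D. Laksov, A. Thorup, *A determinantal formula for the exterior powers of the polynomial ring*, Indiana Univ. Math. J. 56 (2007); *Schubert calculus on Grassmannians and exterior powers*, ibid. 58 (2009).
- [LZ] X.-S. Lin, H. Zheng, *On the Hecke algebras and the colored HOMFLY polynomial*, Trans. Amer. Math. Soc. 362 (2010).
- [MSV] M. Mackaay, M. Stošić, P. Vaz, *The 1,2-coloured HOMFLY-PT link homology*, Trans. Amer. Math. Soc. 363 (2011), 2091–2124; arXiv:0809.0193.
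- [Ro] R. Rouquier, *Categorification of the braid groups*, arXiv:math/0409593.
- [We] P. Wedrich, *Exponential growth of colored HOMFLY-PT homology*, arXiv:1602.02769.
- [Wu] H. Wu, *A colored $\mathfrak{sl}(N)$ homology for links in $S^3$*, Dissertationes Math. 499 (2014).
- [WW] B. Webster, G. Williamson, *A geometric construction of colored HOMFLYPT homology*, Geom. Topol. 21 (2017); arXiv:0905.0486.
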